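\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{mathrsfs,amssymb}

\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\presar}{\langle \scrA \mid \scrR \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Isomorphism Problem for Hyperbolic Monoids]{Undecidability of the Isomorphism Problem for Cancellative Hyperbolic Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We ask whether the solution of the isomorphism problem for small overlap
monoids is part of a general theorem, like the one known for hyperbolic
groups, and show that it is not. The isomorphism problem is undecidable for
finitely presented monoids which are simultaneously group-embeddable, word
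hyperbolic and automatic, and have context-free word problem, linear Dehn
function and Cayley graphs quasi-isometric to trees. Indeed, there is a
single such monoid which no algorithm can recognise among the others. Each
of our monoids is generated by a free group and one further element, and is
given by a finite complete rewriting system which fails the condition $C(2)$
only in having the empty word as a relation word.
\end{abstract}

\section{Introduction}

The small overlap conditions of Remmers \cite{Remmers} do for monoid
presentations much of what small cancellation conditions do for groups.
Kambites showed that $C(4)$ monoids have linear time word problem and are
word hyperbolic in the sense of Duncan and Gilman \cite{DG,K1,K2}. He then
showed that $C(2)$ monoids have canonical presentations, and so solved their
isomorphism problem \cite{K}. For groups, the corresponding fact is a special
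case of a theorem about geometry: by work of Sela \cite{Sela}, Dahmani and
Groves \cite{DGr} and Dahmani and Guirardel \cite{DGu}, the isomorphism
problem is decidable for all hyperbolic groups. The case of virtually free
groups, which are the groups with context-free word problem \cite{MS}, goes
back to Krsti\'c \cite{Krstic}. One would like to know whether there is a
theorem of this kind for finitely presented monoids.

The closest earlier result is that of Cain and Pfeiffer \cite{CP}, who proved
that isomorphism is undecidable for word hyperbolic semigroups. Their
semigroups are specified by context-free grammars, and need be neither
finitely presented nor cancellative; the undecidability comes from the
grammars. This leaves open the finitely presented case, which is the setting
of both \cite{K} and \cite{DGu}. In particular it leaves room for a positive
solution for cancellative hyperbolic monoids, or at least for those whose
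geometry is that of a tree.

In this paper we rule out all of these possibilities. We construct a
computable sequence of finitely presented monoids $M_0, M_1, \dots$ for which
no algorithm decides whether $M_m$ is isomorphic to $M_0$
(Theorem~\ref{thm_main}). Every $M_m$ embeds in a group, is word hyperbolic
and automatic, and has context-free word problem, linear Dehn function and
Cayley graph quasi-isometric to a tree. The examples lie very close to both
of the decidable classes above. Each is generated by a free group together
with \textit{one} non-invertible element, and in its presentation no
non-empty relation word is a proper factor of another.

Section~\ref{sec_prelim} collects definitions and standard facts. In
Section~\ref{sec_family} we associate a monoid to any finite family of
monomorphisms of free groups, and show that it has the properties just
listed. In Section~\ref{sec_machines} we construct two monomorphisms
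$\varphi, \psi$ of free groups for which solvability of the equation
$u \psi(x) = \varphi(x) u'$ is undecidable. This is a form of Post's
correspondence problem, which has been studied in free groups by Myasnikov,
Nikolaev and Ushakov \cite{MNU} and by Ciobanu and Logan \cite{CL}. We need
both maps to be injective, with some extra rigidity, so we give a full proof.
It uses the arithmetic coding of Minsky \cite{Minsky} and the reversible
computation of Bennett \cite{Bennett} (see also Morita \cite{Morita}), and we
claim no priority for this ingredient.

In Section~\ref{sec_iso} we build monoids $M(u)$ such that $M(u)$ and $M(u')$
are isomorphic exactly when the equation has a solution. Hiding a search
problem in a change of generators is an idea familiar from the work of Miller
\cite{Miller} on groups. What is special to monoids is that it can be done
without disturbing the geometry. An invertible generator intertwining two
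subgroups can be crossed back and forth, and the equation then reappears as a
conjugacy problem. A non-invertible one imposes the same constraints on
isomorphisms, while the Cayley graph remains tree-like.

Our construction needs a non-abelian free group of units. We do not settle
the isomorphism problem for cancellative hyperbolic monoids whose group of
units is trivial.

\section{Hyperbolic Monoids and Free Groups}\label{sec_prelim}

We first fix notation for presentations. If $\presar$ is a finite monoid
presentation then we write $u \equiv v$ when the words $u,v \in \scrA^*$
represent the same element, and $\epsilon$ for the empty word. The sides of
the relations are called \textit{relation words}. The condition $C(2)$ says
that no relation word is empty or a proper factor of another. The
presentation has \textit{linear Dehn function} if equivalent words $u$ and
$v$ can be connected using $O(|u|+|v|)$ applications of relations.

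We may regard each relation as a rule which rewrites its left side to its
right side. The presentation is \textit{weight-reducing} if the letters can
be given positive integer weights so that every rule lowers total weight. It
is \textit{complete} if rewriting always terminates and each element is
represented by just one irreducible word.

Following \cite{DG}, the monoid has \textit{context-free word problem} if
the language $\lbrace u \# v^{\mathrm{rev}} \mid u \equiv v \rbrace$ is
context-free. It is \textit{word hyperbolic} if there is a regular language
$L$, representing every element, for which
$$\lbrace u \# v \# w^{\mathrm{rev}} \mid u,v,w \in L, \ uv \equiv w \rbrace$$
is context-free. It is \textit{automatic} \cite{CRRT} if there is a regular
language $L$, representing every element, such that for each
$g \in \scrA \cup \lbrace \epsilon \rbrace$ the relation
$\lbrace (u,v) \in L \times L \mid ug \equiv v \rbrace$ is recognised by a
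synchronous two-tape automaton. By the \textit{Cayley graph} we mean the
right Cayley graph, with the metric obtained by forgetting directions.

We write $F(Z)$ for the free group on a finite set $Z$. A directed graph with
edges labelled by $Z$ is \textit{folded} if no two edges with the same label
have the same source or the same target. An edge labelled $z$ may be
traversed backwards, and then reads $z^{-1}$. We shall use the following
standard facts.

\begin{proposition}[see \cite{KM,Stallings}]\label{prop_stallings}
Let $\Gamma$ be a finite connected folded graph with a base vertex. Reading
labels embeds $\pi_1(\Gamma)$ as a subgroup $H$ of $F(Z)$, and a reduced word
lies in $H$ exactly if it labels a closed path at the base vertex. Every
finitely generated subgroup arises in this way. Moreover:
\begin{itemize}
\item[(1)] Suppose $H \neq 1$ and $\Gamma$ has no vertex of degree one. Then
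$\Gamma$ is determined, as an unbased labelled graph, by the conjugacy class
of $H$. The quotient by $H$ of its normaliser is the group of
label-preserving automorphisms of $\Gamma$.
\item[(2)] For distinct vertices $v$ and $v'$, let $L(v,v')$ be the group of
reduced words labelling closed paths at both $v$ and $v'$, and let $\gamma_v$
label a path from the base vertex to $v$. The non-trivial subgroups
$H \cap gHg^{-1}$ with $g \notin H$ are exactly the $H$-conjugates of the
non-trivial subgroups $\gamma_v L(v,v') \gamma_v^{-1}$.
\end{itemize}
\end{proposition}

Recall also that a free factor $B$ of a free group is \textit{malnormal},
that is, $B \cap gBg^{-1} = 1$ whenever $g \notin B$. Finally, we need the
positive part of the normal form theorem for HNN extensions.

\begin{proposition}[see {\cite[Section IV.2]{LS}}]\label{prop_hnn}
Let $\theta : H \to K$ be an isomorphism between subgroups of a group $U$,
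and let $G = \langle U, c \mid chc^{-1} = \theta(h) \ (h \in H) \rangle$.
Let $T$ be a set of representatives for the cosets $Hu$, with $1 \in T$. Then
distinct expressions $u_0 c u_1 \dots c u_r$ with $r \geq 0$, $u_0 \in U$ and
$u_1, \dots, u_r \in T$ represent distinct elements of $G$. In particular, an
element $h \in U$ satisfies $ch \in Uc$ if and only if $h \in H$.
\end{proposition}

\section{A Family of Tree-like Monoids}\label{sec_family}

Let $X$ and $Y$ be disjoint finite sets, let $X_1, \dots, X_k$ be subsets of
$X$ (not necessarily distinct), and let $\Phi = (\Phi_1, \dots, \Phi_k)$ be a
list of monomorphisms $\Phi_j : F(X_j) \to F(Y)$. Take new letters $p_j$,
$q_j$ and $c$, and put
$$Z = X \cup Y \cup \lbrace p_1, \dots, p_k, q_1, \dots, q_k \rbrace,
\qquad U = F(Z), \qquad \scrA = Z^{\pm 1} \cup \lbrace c \rbrace.$$
We define $M(\Phi)$ to be the monoid generated by $\scrA$ subject to the
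relations
\begin{align}
z z^{-1} &= \epsilon && (z \in Z^{\pm 1}), \label{rel_free} \\
c \, p_j \, x &= q_j \Phi_j(x) q_j^{-1} \, c \, p_j
  && (1 \leq j \leq k, \ x \in X_j^{\pm 1}), \label{rel_push}
\end{align}
in which $\Phi_j(x)$ is written as a reduced word. Let $D$ be the greatest
length of these words $\Phi_j(x)$.

The subgroups $p_j F(X_j) p_j^{-1}$ of $U$ generate their free product, which
we call $H$. Likewise the subgroups $q_j \Phi_j(F(X_j)) q_j^{-1}$ generate
their free product $K$. Hence there is an isomorphism $\theta : H \to K$ with
$$\theta(p_j x p_j^{-1}) = q_j \Phi_j(x) q_j^{-1} \qquad (x \in F(X_j)),$$
and the relations \eqref{rel_push} say that $ch = \theta(h)c$ for all
$h \in H$. Let $G$ be the corresponding HNN extension of $U$. The subgroup
$H$ is represented by the folded graph $\Gamma_H$ which has a base vertex,
an edge labelled $p_j$ from it to a new vertex $v_j$ for each $j$, and a loop
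at $v_j$ for each letter of $X_j$.

\begin{proposition}\label{prop_complete}
The presentation of $M(\Phi)$ is weight-reducing and complete, and identifies
$M(\Phi)$ with the submonoid of $G$ generated by $U$ and $c$.
\end{proposition}
\begin{proof}
Give the letters of $X^{\pm 1}$ weight $D+3$ and all other letters weight
$1$. Every rule lowers weight, so every word can be rewritten to an
irreducible one. The irreducible words are those of the form
$u_0 c u_1 \dots c u_r$, where each $u_i$ is a reduced word over $Z^{\pm 1}$
and, for $i \geq 1$, the word $u_i$ has no prefix $p_j x$ with
$x \in X_j^{\pm 1}$.

The graph of cosets of $H$ in $U$ is obtained by attaching trees to
$\Gamma_H$, so deleting the loops leaves a spanning tree. A reduced word,
read from the base vertex, stays in this tree exactly if it has no prefix
$p_j x$ as above. Such words therefore form a set of coset representatives
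for $H$. By Proposition~\ref{prop_hnn}, distinct irreducible words represent
distinct elements of $G$. Since the relations of $M(\Phi)$ hold in $G$, both
claims follow.
\end{proof}

Let $\scrT$ be the finite set of all triples $(y,g,y')$, with $g \in \scrA$
and $y,y' \in \scrA^*$, such that $yg \equiv y'$ and $|y|, |y'| \leq D+4$.
The geometry of $M(\Phi)$ is governed by the next observation.

\begin{lemma}\label{lemma_suffix}
Let $w$ be an irreducible word, let $g \in \scrA$, and let $w'$ be the
irreducible word equivalent to $wg$. Then $w = w_1 y$ and $w' = w_1 y'$ for
some word $w_1$ and some $(y,g,y') \in \scrT$.
\end{lemma}
\begin{proof}
This is clear if $wg$ is irreducible or if $w$ ends in $g^{-1}$. Otherwise
$w = w_0 c p_j$ and $g \in X_j^{\pm 1}$, so that $wg \equiv w_0 W c p_j$
where $W = q_j \Phi_j(g) q_j^{-1}$. Write $w_0 = w_1 v$ and $W = v^{-1} W'$
with $v$ as long as possible. Then $wg \equiv w_1 W' c p_j$, and no rule
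\eqref{rel_free} applies to this word. The left side of a rule
\eqref{rel_push} ends with a letter of $X^{\pm 1}$, and no such letter occurs
in $W' c p_j$. An occurrence of such a left side would thus lie inside $w_1$,
which is irreducible. So $w' = w_1 W' c p_j$, and we take $y = v c p_j$ and
$y' = W' c p_j$.
\end{proof}

\begin{theorem}\label{thm_properties}
For any $\Phi$ as above:
\begin{itemize}
\item[(1)] $M(\Phi)$ embeds in a group, and so is cancellative;
\item[(2)] its presentation is weight-reducing and complete, and has linear
Dehn function;
\item[(3)] $M(\Phi)$ has context-free word problem, and is word hyperbolic
and automatic;
\item[(4)] its Cayley graph is quasi-isometric to a locally finite tree;
\item[(5)] no non-empty relation word is a proper factor of another.
\end{itemize}
The automata required for (3) can be computed from the presentation.
\end{theorem}
\begin{proof}
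Parts (1) and (2) follow from Proposition~\ref{prop_complete}, since the
number of steps needed to rewrite a word is at most its weight.

For (3), consider the following pushdown automaton, whose stack holds a word
with its right-hand end at the top and is initially empty. On reading a
letter $g$ before the symbol $\#$, it chooses $(y,g,y') \in \scrT$ and
replaces $y$ by $y'$ at the top of the stack. On reading $g$ after $\#$, it
chooses such a triple and replaces $y'$ by $y$. It accepts if the stack is
empty at the end. In any accepting run on $u \# v^{\mathrm{rev}}$, the word
on the stack when $\#$ is read is equivalent to both $u$ and $v$. Conversely,
if $u \equiv v$ then Lemma~\ref{lemma_suffix} gives an accepting run, in
which the stack holds the irreducible forms of the prefixes of $u$ and then,
in reverse order, of the prefixes of $v$. So the word problem is
context-free. The same automaton, made to pass over one extra $\#$, shows
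that $M(\Phi)$ is word hyperbolic with $L = \scrA^+$.

Now let $N$ be the language of irreducible words, which is regular and closed
under taking prefixes. By Lemma~\ref{lemma_suffix}, right multiplication by
$g$ is given on $N$ by the relation
$$\lbrace (w_1 y, w_1 y') \mid w_1 \in \scrA^*, \ (y,g,y') \in \scrT \rbrace
\cap (N \times N).$$
A synchronous automaton recognises this, so $M(\Phi)$ is automatic. All of
these automata can be computed, because $\scrT$ can be.

For (4), joining each non-empty word of $N$ to its longest proper prefix
gives a locally finite spanning tree of the Cayley graph. By
Lemma~\ref{lemma_suffix}, the ends of any edge of the Cayley graph are at
distance at most $2D+8$ in this tree.

For (5), a word $zz^{-1}$ is a factor of neither side of \eqref{rel_push}. A
left side of \eqref{rel_push} has length $3$ and contains a letter of
$X^{\pm 1}$, whereas no right side contains such a letter. Finally, in a right
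side the letters $q_j$ and $p_j$ occur only at the two ends, so it is not a
proper factor of another.
\end{proof}

We next describe isomorphisms. Let $\Phi'$ be a second list with the same
sets $X$, $Y$ and $X_j$. It has the same groups $U$ and $H$, and we write
$\theta' : H \to K'$ for its associated isomorphism.

\begin{proposition}\label{prop_iso}
\begin{itemize}
\item[(1)] If $\alpha$ is an automorphism of $U$ with $\alpha(H) = H$ and
$\alpha \theta = \theta' \alpha$ on $H$, then $M(\Phi) \cong M(\Phi')$.
\item[(2)] Any isomorphism $M(\Phi) \to M(\Phi')$ restricts to an
automorphism $\alpha$ of $U$. There are automorphisms $\alpha_1$ and
$\alpha_2$ of $U$, each differing from $\alpha$ by an inner automorphism,
with
$$\alpha_1(H) = H, \qquad \alpha_2(K) = K', \qquad
\alpha_2 \theta = \theta' \alpha_1 \text{ on } H.$$
\end{itemize}
\end{proposition}
\begin{proof}
For (1), extend $\alpha$ by $c \mapsto c$. This gives an isomorphism of the
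two HNN extensions, which carries $M(\Phi)$ onto $M(\Phi')$.

For (2), note that the relations preserve the number of occurrences of $c$.
Hence the group of units is $U$, and the non-units which are not products of
two non-units are precisely the elements of $UcU$. An isomorphism $\sigma$
therefore restricts to an automorphism $\alpha$ of $U$, and $\sigma(c) = gch$
for some $g,h \in U$. Put $\alpha_1(x) = h \alpha(x) h^{-1}$ and
$\alpha_2(x) = g^{-1} \alpha(x) g$. For $x,y \in U$, applying $\sigma$ shows
that $cx = yc$ in $M(\Phi)$ if and only if $c \, \alpha_1(x) = \alpha_2(y) \, c$
in $M(\Phi')$. By Proposition~\ref{prop_hnn} the first equation says that
$x \in H$ and $y = \theta(x)$, while the second says that $\alpha_1(x) \in H$
and $\alpha_2(y) = \theta' \alpha_1(x)$. The result follows.
\end{proof}

\section{Reversible Programs and Equations}\label{sec_machines}

In this section we construct the monomorphisms $\varphi$ and $\psi$. We start
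with a reversible program which has an undecidable orbit, and then convert
its runs into solutions of an equation.

A \textit{counter program} is a finite flowchart acting on finitely many
counters, each holding a non-negative integer. It consists of instructions
joined by directed \textit{wires}. There are five kinds of instruction.
\begin{itemize}
\item An \textit{increment} or \textit{decrement} of a counter has one wire
in and one out. A run which tries to decrement zero is stuck.
\item A \textit{test} of a counter has one wire in and two out, marked
\textit{zero} and \textit{positive}.
\item A \textit{guarded merge} on a counter has two wires in, marked zero and
positive, and one out. A run is stuck unless the counter agrees with the mark
of the wire on which it arrives.
\item A \textit{free merge} has two wires in and one out, and imposes no
condition.
\end{itemize}
Wires with a loose end are called entries or exits. By \cite{Minsky}, every
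partial computable function $g$ is computed by a program with one entry and
one exit. Started with $m$ in a counter $\mathtt{x}$ and all other counters
zero, it reaches the exit exactly if $g(m)$ is defined, and then has $g(m)$ in
a counter $\mathtt{z}$.

A program is \textit{reversible} if it has no free merges. Its
\textit{reverse} is then obtained by reversing the wires, and exchanging
increments with decrements and tests with guarded merges. The runs of the
reverse are the runs of the original, read backwards.

\begin{proposition}\label{prop_orbit}
There are a non-recursive set $S \subseteq \mathbb{N}$ containing $0$, and a
reversible program with a distinguished wire, having the following property.
Let $C_m$ be the configuration on that wire in which $\mathtt{x} = m$ and all
other counters are zero. Then the configurations on that wire in the run from
$C_0$ are exactly the $C_m$ with $m \in S$, and for $m \notin S$ the run from
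$C_m$ never returns to that wire.
\end{proposition}
\begin{proof}
We use Bennett's method \cite{Bennett}, beginning with two reversible
fragments.

The first \textit{transfers} a counter $\mathtt{i}$ to a counter
$\mathtt{j}$ which is initially zero. It enters a guarded merge on
$\mathtt{j}$ by the zero wire, and tests $\mathtt{i}$. If $\mathtt{i}$ is zero
it exits. Otherwise it decrements $\mathtt{i}$, increments $\mathtt{j}$ and
returns to the merge by the positive wire. By adding an increment to the loop
we can transfer $\mathtt{i}$ to two counters at once.

The second \textit{halves} a counter $\mathtt{h}$, using a counter
$\mathtt{k}$ which is initially zero. It is a similar loop, guarded on
$\mathtt{k}$. Each pass tests and decrements $\mathtt{h}$, tests and
decrements $\mathtt{h}$ again, and then increments $\mathtt{k}$. The zero
wires of the first and second tests each lead to a transfer of $\mathtt{k}$
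to $\mathtt{h}$, and then to exits numbered $0$ and $1$ respectively. Thus
$\mathtt{h} = 2n+i$ at the entry gives $\mathtt{h} = n$ and $\mathtt{k} = 0$
at exit $i$. The reverse of this fragment therefore acts as a free merge,
except that it records in $\mathtt{h}$ which entry was used.

Given a program computing $g$, take new counters $\mathtt{h}$, $\mathtt{k}$
and $\mathtt{y}$, and replace every free merge by a reversed halving
fragment. This gives a reversible program $R_g$. Let $B_g$ be the program
which runs $R_g$, transfers $\mathtt{z}$ to $\mathtt{k}$ and $\mathtt{y}$,
transfers $\mathtt{k}$ back to $\mathtt{z}$, and runs the reverse of $R_g$.
Since $R_g$ ignores $\mathtt{y}$, the last stage retraces the first. So $B_g$
takes $(\mathtt{x},\mathtt{y}) = (m,0)$ to $(m,g(m))$, with all other counters
zero at both ends, and it never exits if $g(m)$ is undefined.

Now let $S$ be a recursively enumerable, non-recursive set containing $0$,
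computably listed without repetition as $0 = m_0, m_1, \dots$. Define
$g(m_i) = m_{i+1}$, leaving $g$ undefined outside $S$. Both $g$ and $g^{-1}$
are partial computable. Consider the program which runs $B_g$, then the
reverse of $B_{g^{-1}}$ with the roles of $\mathtt{x}$ and $\mathtt{y}$
exchanged, and then transfers $\mathtt{y}$ to $\mathtt{x}$. For $m \in S$ its
effect on $(\mathtt{x},\mathtt{y})$ is
$$(m,0) \ \mapsto \ (m,g(m)) \ \mapsto \ (0,g(m)) \ \mapsto \ (g(m),0),$$
and for $m \notin S$ it never exits. Join its exit to its entry to form the
distinguished wire.
\end{proof}

We next store all the counters in a single integer. A \textit{circuit} is a
finite directed graph, whose edges we again call wires and whose vertices we
call \textit{gates}. Each gate has a \textit{modulus} $\ell \geq 1$ and is of
one of four kinds.
\begin{itemize}
\item A \textit{multiplier} or \textit{divider} has at most one wire in and
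at most one out. It sends an integer $n$ to $\ell n$ or to $n/\ell$
respectively, the latter only if $\ell$ divides $n$.
\item A \textit{switch} has at most one wire in, and its outgoing wires are
marked by distinct residues in $\lbrace 0, \dots, \ell-1 \rbrace$. It passes
$n$ to the wire marked by the residue of $n$, if there is one.
\item A \textit{junction} has at most one wire out, and its incoming wires
are marked by distinct residues. It passes on $n$ provided that $n$ arrives
on the wire marked by its residue.
\end{itemize}
A configuration is a pair $(e,n)$ of a wire and an integer, and has at most
one successor. It \textit{leads to} the configurations obtained from it in
zero or more steps.

Take the program of Proposition~\ref{prop_orbit}. Assign distinct primes to
its counters, with $2$ assigned to $\mathtt{x}$, and regard the counters as
the exponents of these primes in one integer. Increments and decrements
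become multipliers and dividers. A test of the counter with prime $\ell$
becomes a switch of modulus $\ell$ whose wire marked $0$ is the positive wire.
Its wires marked $1, \dots, \ell-1$ enter a junction of modulus $\ell$, with
the same marks, and the wire leaving the junction is the zero wire. A guarded
merge becomes the same arrangement with the wires reversed and the two kinds
of gate exchanged. The resulting circuit simulates the program.

We make three adjustments. First, insert a multiplier $v_0$ of modulus $1$ in
the distinguished wire, and let $e_0$ be the wire entering $v_0$. Second,
discard any components not containing $v_0$. Third, choose a junction coming
from a test, which as yet has no wire marked $0$. Feed it such a wire from a
new divider, which has no incoming wire and whose modulus $P$ exceeds all the
others. No run from $e_0$ can reach the new wire, so
Proposition~\ref{prop_orbit} gives
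\begin{equation}\label{eq_orbit}
m \in S \iff \text{one of $(e_0,2^m)$ and $(e_0,1)$ leads to the other.}
\end{equation}

For a gate $v$ of modulus $\ell$, let $(\mu_v, \nu_v)$ be $(1,\ell)$ if $v$
is a multiplier, $(\ell,1)$ if it is a divider, and $(\ell,\ell)$ otherwise.
For a wire $e$, let $\rho(e)$ be its mark at its source if that is a switch,
and $\tau(e)$ its mark at its target if that is a junction; in the remaining
cases these numbers are $0$. Suppose $e$ enters $v$ and $e'$ leaves $v$.
Checking the four kinds of gate, we see that $(e',n')$ is the successor of
$(e,n)$ if and only if
\begin{equation}\label{eq_step}
n = \tau(e) + k\mu_v + \rho(e') \quad \text{and} \quad
n' = \tau(e) + k\nu_v + \rho(e') \quad \text{for some } k \in \mathbb{Z}.
\end{equation}

Let $\Theta$ be the graph obtained from the circuit by adding a loop
$\lambda_v$ at every gate $v$. Put $F = \pi_1(\Theta,v_0)$, a non-abelian
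free group of finite rank, and $A = F(a,b)$. Define
$\varphi, \psi : F \to A$ by reading the labels
$$\varphi(\lambda_v) = a^{\mu_v}, \qquad \psi(\lambda_v) = a^{\nu_v}, \qquad
\varphi(e) = \psi(e) = a^{\rho(e)} \, b \, a^{\tau(e)}.$$

\begin{lemma}\label{lemma_folded}
If $x$ is a reduced closed path at $v_0$ then no letters $b^{\pm 1}$ cancel
when the label $\varphi(x)$ or $\psi(x)$ is freely reduced. The maps
$\varphi$ and $\psi$ are injective. The subgroup $\varphi(F)$ is its own
normaliser in $A$, and is not conjugate in $A$ to $\psi(F)$.
\end{lemma}
\begin{proof}
Form a graph $\Theta_\varphi$ by replacing each gate $v$ with a cycle of
$\mu_v$ edges labelled $a$, with vertex set $\mathbb{Z}/\mu_v\mathbb{Z}$.
Replace each wire $e$ by an edge labelled $b$, running from the vertex
$\rho(e)$ of its source cycle to the vertex $-\tau(e)$ of its target cycle.
Since the marks at a switch or junction are distinct residues, this graph is
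folded. It is homotopy equivalent to $\Theta$, and reading labels from the
vertex $0$ of the cycle for $v_0$ gives $\varphi$. A reduced path in $\Theta$
corresponds to a path in $\Theta_\varphi$ whose only backtracking is inside
the $a$-cycles. This proves the first two claims for $\varphi$. For $\psi$,
use the graph $\Theta_\psi$ defined in the same way from the $\nu_v$.

Neither graph has a vertex of degree one. The graph $\Theta_\varphi$ has
exactly one $a$-cycle of length $P$, while $\Theta_\psi$ has none, so they
are not isomorphic. That cycle meets just one edge labelled $b$, which must be
fixed by every label-preserving automorphism of $\Theta_\varphi$. As the
graph is connected and folded, such an automorphism is trivial. The remaining
claims now follow from Proposition~\ref{prop_stallings}(1).
\end{proof}

\begin{theorem}\label{thm_equation}
For $m \geq 0$, the equation $a^{2^m} b \, \psi(x) = \varphi(x) \, ab$ has a
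solution $x \in F$ if and only if $m \in S$.
\end{theorem}
\begin{proof}
By \eqref{eq_orbit} it suffices to show that, for any integers $n$ and $n'$,
the equation
\begin{equation}\label{eq_queue}
a^n b \, \psi(x) = \varphi(x) \, a^{n'} b
\end{equation}
has a solution exactly if one of $(e_0,n)$ and $(e_0,n')$ leads to the other.
Note that replacing $x$ by $x^{-1}$ exchanges the roles of $n$ and $n'$.

Suppose $x$ is a solution. Write it as a reduced path
$$x = \lambda^{k_0} e_1^{\delta_1} \lambda^{k_1} \dots e_r^{\delta_r} \lambda^{k_r},$$
where the $e_j$ are wires, $\delta_j = \pm 1$, and each $\lambda$ is the loop
at the appropriate gate. Then
$$\varphi(x) = a^{i_0} b^{\delta_1} a^{i_1} \dots b^{\delta_r} a^{i_r}, \qquad
\psi(x) = a^{o_0} b^{\delta_1} a^{o_1} \dots b^{\delta_r} a^{o_r}$$
for certain integers $i_j$ and $o_j$, and by Lemma~\ref{lemma_folded} these
words are reduced. If $r = 0$ then \eqref{eq_queue} forces $n = n'$, so
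assume $r \geq 1$.

Consider the signs of the letters $b^{\pm 1}$ in the reduced form of each side
of \eqref{eq_queue}. On the left they are $(1,\delta_1,\dots,\delta_r)$, or
$(\delta_2,\dots,\delta_r)$ if a pair cancels. On the right they are
$(\delta_1,\dots,\delta_r,1)$, or $(\delta_1,\dots,\delta_{r-1})$ if a pair
cancels. Comparing lengths, there is cancellation on both sides or on
neither, and in each case all the $\delta_j$ are equal. Inverting $x$ if
necessary, we may assume that they are all $1$.

Now $e_r = e_0$, since this is the only wire entering $v_0$, and
$i_r = o_r = k_r$. Comparing exponents of $a$ shows that \eqref{eq_queue} is
equivalent to
\begin{equation}\label{eq_run}
k_r = 0, \qquad i_0 = n, \qquad i_j = o_{j-1} \ \ (0 < j < r), \qquad o_{r-1} = n'.
\end{equation}
For $0 \leq j < r$, if $v$ is the gate between $e_j$ and $e_{j+1}$ then
$$i_j = \tau(e_j) + k_j \mu_v + \rho(e_{j+1}), \qquad
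o_j = \tau(e_j) + k_j \nu_v + \rho(e_{j+1}).$$
(For $j=0$ we use $\tau(e_0) = 0$.) By \eqref{eq_step}, $(e_{j+1},o_j)$ is
the successor of $(e_j,i_j)$. So \eqref{eq_run} shows that $(e_0,n)$ leads to
$(e_0,n')$.

Conversely, given a run from $(e_0,n)$ to $(e_0,n')$, let $e_1, \dots, e_r$ be
the wires it visits after the start. Take $k_0, \dots, k_{r-1}$ from
\eqref{eq_step} and put $k_r = 0$. The resulting path satisfies
\eqref{eq_run}, and so is a solution.
\end{proof}

\section{Isomorphisms}\label{sec_iso}

We now choose the data for the construction of Section~\ref{sec_family}. Fix
finite connected folded graphs $\Theta_\varphi$ and $\Theta_\psi$ for
$\varphi(F)$ and $\psi(F)$, as above. Choose distinct integers
$n_3, \dots, n_6$, each greater than $2$ and greater than the number of
vertices of either graph, and put
$$w_3 = a, \qquad w_4 = b, \qquad w_5 = ab, \qquad w_6 = aba^2b^2.$$
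Let $X$ consist of a basis of $F$ and new letters $s, z_3, \dots, z_6$, and
let $Y = \lbrace a,b,t \rbrace$. Take $k = 6$. Let $X_1 = X_2$ consist of the
basis of $F$ together with $s$, so that
$$E = F(X_1) = F(X_2) = F * \langle s \rangle,$$
and let $X_j = \lbrace z_j \rbrace$ for $j \geq 3$. For $u \in A$ define
\begin{align*}
\Phi_1|_F &= \varphi, & \Phi_1(s) &= ut, \\
\Phi_2|_F &= \psi, & \Phi_2(s) &= t, & \Phi_j(z_j) &= w_j^{n_j} \quad (3 \leq j \leq 6).
\end{align*}
Since $F(Y) = A * \langle t \rangle = A * \langle ut \rangle$, each of
$\Phi_1$ and $\Phi_2$ is a free product of two monomorphisms, and so is
injective. We write $M(u)$ for the monoid $M(\Phi)$, and $K(u)$ for its
subgroup $K$.

The maps $\Phi_1$ and $\Phi_2$ encode the equation. The other four serve only
to force isomorphisms to fix $a$ and $b$, as the next two lemmas show.

\begin{lemma}\label{lemma_roots}
Let $u, u' \in A$, and let $\alpha$ be an automorphism of $U$ carrying $K(u)$
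onto $K(u')$. Then $\alpha(w_j)$ is conjugate to $w_j^{\pm 1}$ for
$3 \leq j \leq 6$.
\end{lemma}
\begin{proof}
The subgroup $K(u')$ is represented by a folded graph $\Gamma$ with a base
vertex, from which edges labelled $q_1, \dots, q_6$ lead to the base vertices
of six disjoint graphs. The first is $\Theta_\varphi$, extended if necessary
by a hanging path so that $u'$ can be read from its base vertex, with an edge
labelled $t$ returning from the end of $u'$ to that vertex. The second is
$\Theta_\psi$ with a loop labelled $t$. For $j \geq 3$, the $j$th is a cycle
labelled $w_j^{n_j}$. The same description applies to $K(u)$.

Fix $j \geq 3$ and put $n = n_j$. The element $q_j w_j q_j^{-1}$ is not a
proper power, and its least positive power in $K(u)$ is the $n$th. Hence its
image $g$ under $\alpha$ is not a proper power, and its least positive power
in $K(u')$ is the $n$th. Write $g$ in reduced form as $\gamma g_0 \gamma^{-1}$
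with $g_0$ cyclically reduced. Then $g_0^n$ labels a closed path in $\Gamma$,
starting at the end of $\gamma$. By minimality of $n$, and because $\Gamma$ is
folded, the $n$ copies of $g_0$ in this path begin at distinct vertices. It
follows that each letter of $g_0$ labels at least $n$ edges.

Now each $q_i$ labels one edge and $t$ labels two, so $g_0 \in A$. Being
cyclically reduced, the closed path avoids the hanging path. It has too many
vertices to lie in $\Theta_\varphi$ or $\Theta_\psi$, so it runs round the
cycle labelled $w_i^{n_i}$ for some $i \geq 3$. As neither $g_0$ nor $w_i$ is
a proper power, $g_0$ is a cyclic permutation of $w_i^{\pm 1}$ and $n = n_i$.
Thus $i = j$, as required.
\end{proof}

\begin{lemma}\label{lemma_pin}
Let $\alpha$ be an automorphism of $U$ such that $\alpha(w_j)$ is conjugate to
$w_j^{\pm 1}$ for $3 \leq j \leq 6$. Then $\alpha$ agrees on $A$ with an inner
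automorphism of $U$.
\end{lemma}
\begin{proof}
Composing with an inner automorphism, we may assume that
$\alpha(a) = a^{\delta}$ and $\alpha(b) = g b^{\eta} g^{-1}$ with
$\delta, \eta = \pm 1$. Conjugating further by a power of $a$, and removing a
power of $b$ from $g$, we may assume that the reduced word $g$ neither begins
with $a^{\pm 1}$ nor ends with $b^{\pm 1}$. Then
$\alpha(ab) = a^{\delta} g b^{\eta} g^{-1}$ is cyclically reduced. Since it is
conjugate to $(ab)^{\pm 1}$, we have $g = 1$ and $\delta = \eta$.

If $\delta = -1$ then $\alpha(w_6)^{-1} = b^2a^2ba$. This is not a cyclic
permutation of $w_6^{\pm 1}$, since its isolated $a$ is followed cyclically by
$b^2$, whereas that of $w_6$ is followed by a single $b$. So $\delta = 1$.
\end{proof}

We shall also need the following well-known fact.

\begin{lemma}\label{lemma_s}
If an automorphism $\beta$ of $E$ fixes $F$ pointwise, then
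$\beta(s) = x s^{\pm 1} x'$ for some $x, x' \in F$.
\end{lemma}
\begin{proof}
Write $\beta(s) = xwx'$, where $x, x' \in F$ and the reduced word $w$ begins
and ends with letters $s^{\pm 1}$. If $w \neq s^{\pm 1}$ then every non-zero
power of $w$ begins and ends with such letters, and contains at least two of
them. There is no cancellation in an alternating product of these powers and
non-trivial elements of $F$. So $s$ is not in the subgroup generated by $F$
and $w$, which is absurd.
\end{proof}

We can now classify the monoids $M(u)$ up to isomorphism.

\begin{theorem}\label{thm_classify}
Let $u, u' \in A$. Then $M(u) \cong M(u')$ if and only if
$u \psi(x) = \varphi(x) u'$ for some $x \in F$.
\end{theorem}
\begin{proof}
We use primes to distinguish the maps belonging to $M(u')$.

Suppose first that $x$ is a solution. Let $\alpha$ be the automorphism of $U$
with $\alpha(s) = xs$ and $\alpha(t) = \psi(x)t$ which fixes the other letters
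of $Z$. It preserves $E$, and hence $H$. We have
$$\alpha \Phi_1(s) = u\psi(x)t = \varphi(x)u't = \Phi_1' \alpha(s), \qquad
\alpha \Phi_2(s) = \psi(x)t = \Phi_2' \alpha(s).$$
The other letters of $X$, and their images under the $\Phi_j$, are fixed by
$\alpha$. So $\alpha\theta = \theta'\alpha$ on $H$, and the monoids are
isomorphic by Proposition~\ref{prop_iso}(1).

Conversely, take an isomorphism $M(u) \to M(u')$, and let $\alpha$,
$\alpha_1$ and $\alpha_2$ be as in Proposition~\ref{prop_iso}(2). By
Lemmas~\ref{lemma_roots} and \ref{lemma_pin}, $\alpha_2$ agrees on $A$ with an
inner automorphism, and hence so does $\alpha$. Composing the isomorphism
with conjugation by a unit, we may assume that $\alpha$ fixes $A$ pointwise.

In the graph $\Gamma_H$, the only two distinct vertices from which a common
letter can be read are $v_1$ and $v_2$, and $L(v_1,v_2) = E$. By
Proposition~\ref{prop_stallings}(2), the non-trivial subgroups
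$H \cap gHg^{-1}$ with $g \notin H$ are the $H$-conjugates of $p_1Ep_1^{-1}$
and $p_2Ep_2^{-1}$. These form two distinct conjugacy classes in $H$, which
$\alpha_1$ must permute. So there are a permutation $\pi$ of
$\lbrace 1,2 \rbrace$ and elements $h_1, h_2 \in H$ with
$$\alpha_1(p_i E p_i^{-1}) = h_i \, p_{\pi(i)} E p_{\pi(i)}^{-1} \, h_i^{-1}
\qquad (i = 1,2).$$
In particular $\alpha(E)$ is conjugate to $E$. Composing $\alpha$ with a
suitable inner automorphism and restricting, we obtain an automorphism $\beta$
of $E$. For each $i$ there is then $g_i \in U$ with
$\alpha_1(p_i e p_i^{-1}) = g_i \beta(e) g_i^{-1}$ for all $e \in E$. Since
$E$ is its own normaliser, $g_i = h_i p_{\pi(i)} f_i$ for some $f_i \in E$.
Applying the identity $\alpha_2 \theta = \theta' \alpha_1$ to the elements
$p_i e p_i^{-1}$, we find $k_1, k_2 \in U$ such that
\begin{equation}\label{eq_intertwine}
\alpha \Phi_i(e) = k_i \, \Phi'_{\pi(i)}(\beta(e)) \, k_i^{-1}
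\qquad (e \in E, \ i = 1,2).
\end{equation}
We are free to compose $\beta$ with inner automorphisms of $E$, at the cost
of changing the $k_i$.

We claim that $\beta$ can be made to preserve $F$. For $j = 1,2$, the map
$\Phi'_j$ embeds $F * \langle s \rangle$ in the free factor
$A * \langle \Phi_j'(s) \rangle$ of $U$, respecting the two decompositions.
Hence $\Phi'_j(e)$ lies in $A$ only if $e \in F$, and is conjugate into $A$
only if $e$ is conjugate into $F$. For $e \in F$, the left side of
\eqref{eq_intertwine} is $\varphi(e)$ or $\psi(e)$, and so lies in $A$. Fix
$f \in F \setminus \lbrace 1 \rbrace$. Then $\beta(f)$ is conjugate into $F$,
and we may assume that it lies in $F$. Putting $e = f$ in
\eqref{eq_intertwine}, malnormality of $A$ gives $k_1, k_2 \in A$. Now
\eqref{eq_intertwine} shows that $\beta(F) \subseteq F$. As $\beta(F)$ is a
free factor of $E$, it is a free factor of $F$ of full rank, and so
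$\beta(F) = F$.

Taking $i = 1$ in \eqref{eq_intertwine}, we obtain
$\varphi(F) = k_1 \Phi'_{\pi(1)}(F) k_1^{-1}$. By Lemma~\ref{lemma_folded},
$\pi$ is the identity and $k_1 \in \varphi(F)$. Composing $\beta$ with
conjugation by $\varphi^{-1}(k_1)$, we may therefore assume that $k_1 = 1$.
Then $\varphi = \varphi\beta$ on $F$, so $\beta$ fixes $F$ pointwise. Taking
$i = 2$ now shows that $k_2$ centralises the non-abelian group $\psi(F)$, so
$k_2 = 1$.

Finally, by Lemma~\ref{lemma_s} we have $\beta(s) = x s^{\delta} x'$ with
$x, x' \in F$ and $\delta = \pm 1$. Putting $e = s$ in \eqref{eq_intertwine}
gives
$$u \, \alpha(t) = \varphi(x) (u't)^{\delta} \varphi(x'), \qquad
\alpha(t) = \psi(x) \, t^{\delta} \, \psi(x').$$
Substitute the second equation into the first, and compare normal forms in
$A * \langle t \rangle$. If $\delta = 1$ then $u\psi(x) = \varphi(x)u'$. If
$\delta = -1$ then $u\psi(x) = \varphi(x)$ and $u'\psi(x') = \varphi(x')$, in
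which case $x(x')^{-1}$ is a solution.
\end{proof}

Our main result follows at once.

\begin{theorem}\label{thm_main}
There is a computable sequence of finite presentations, of monoids
$M_0, M_1, \dots$, such that the set $\lbrace m \mid M_m \cong M_0 \rbrace$ is
not recursive. Each $M_m$ is generated by a free group and one further
element, and has all of the properties listed in
Theorem~\ref{thm_properties}.
\end{theorem}
\begin{proof}
Put $M_m = M(a^{2^m}b)$. By Theorem~\ref{thm_classify}, $M_m \cong M_0$ if
and only if the equation $a^{2^m} b \, \psi(x) = \varphi(x) \, ab$ has a
solution. By Theorem~\ref{thm_equation}, this happens exactly when $m$
belongs to the non-recursive set $S$.
\end{proof}

In particular, neither the theorem of Dahmani and Guirardel nor that of
Krsti\'c extends from groups to cancellative monoids.

\begin{corollary}
The isomorphism problem is undecidable for finitely presented cancellative
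word hyperbolic monoids, and even for finitely presented group-embeddable
monoids with context-free word problem. It remains undecidable if each monoid
is supplied with a finite weight-reducing complete rewriting system, a word
hyperbolic structure and an automatic structure.
\end{corollary}

We conclude by comparing this with \cite[Theorem~3.8]{K}, which decides
isomorphism for all $C(2)$ presentations with no assumption about the word
problem. By Theorem~\ref{thm_properties}(5), that result does not survive the
admission of the empty word, even when the word problem is easy.

\begin{corollary}
There is no algorithm which, given two finite complete monoid presentations
in which no non-empty relation word is a proper factor of another, decides
whether they present isomorphic monoids.
\end{corollary}

\end{document}
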